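\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Var}{\operatorname{Var}}
\allowdisplaybreaks

\begin{document}

\title{\bf\Large On consistent estimation of the missing mass\\ from dependent samples}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
How much dependence can a sample carry before the total probability of its unobserved types becomes impossible to learn? For independent observations, this missing mass can be estimated with vanishing relative error when the type proportions are regularly varying with parameter $\alpha\in(0,1)$, and the optimal rate under a power law is $n^{-\alpha/2}$. We solve the corresponding problem for stationary sequences. Under regular variation, a bound on the $\beta$-mixing coefficients permits consistent estimation if and only if, at lag $k$, it is negligible with respect to the mass lying outside the $k$ most likely types. For coefficients of order $k^{-b}$ we determine the minimax rate up to a constant factor. Under a power law, estimation is possible exactly when $\alpha(1+b)>1$, and the rate is $n^{-(\alpha(1+b)-1)/\max(2b,1+b)}$, with an extra factor $\sqrt{\log n}$ at $b=1$. A single explicit estimator, which uses no knowledge of the proportions or of the dependence, is consistent throughout the learnable region and attains all these rates.
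\end{abstract}

\section{Introduction}

When $n$ observations are consecutive words of a text, or consecutive states of a system, can they still tell us how much of the population they have missed? For independent draws the question goes back to Good \cite{Goo53}, and its classical answer is the Good-Turing estimator, the fraction of observations whose type occurs only once. In sequential data, however, rare types tend to arrive in bursts. To fix the setting, let $(X_t)_{t\in\mathbb Z}$ be a strictly stationary sequence with unknown discrete marginal $P=\sum_{j\ge1}p_j\delta_{\theta_j}$. The missing mass of $\mathbf X_n=(X_1,\dots,X_n)$ is
\[
M_n=\sum_{j\ge1}p_j\one(\theta_j\notin\mathbf X_n).
\]
Since $M_n$ is small, an estimator $\hat M_n$ is assessed by the multiplicative loss
\begin{equation}\label{loss}
L(\hat M_n,M_n)=\Big|\frac{\hat M_n}{M_n}-1\Big|.
\end{equation}

The independent case is well understood. Mossel and Ohannessian \cite{Mos19} proved that no estimator is consistent under \eqref{loss} for all $P$. The Good-Turing estimator is consistent when $P$ is regularly varying with parameter $\alpha\in(0,1)$ (Ohannessian and Dahleh \cite{Oha12} and Ben-Hamou et al.\ \cite{Ben17}). Ayed et al.\ \cite{Aye18}, whose paper is our starting point, identified $n^{-\alpha/2}$ as the best possible rate up to a slowly varying function. Favaro and Naulet \cite{Fav23} then obtained matching minimax bounds under a second order tail condition.

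Under dependence the Good-Turing estimator can fail even for simple Markov chains (Chandra et al.\ \cite{Cha22}). Pananjady et al.\ \cite{Pan24} repaired it by leaving out a window around each observation. For chains with uniform mixing time $T$ they obtained mean squared error $T/n$ up to a logarithm, which Skorski \cite{Sko26} has since removed. Nakul et al.\ \cite{Nak25,Nak26} treat related functionals under exponential mixing, or under $\beta$-mixing together with a Marton coupling. These results concern absolute error, and their windows are chosen from a bound on the dependence. An absolute error of $n^{-1/2}$ can exceed the missing mass itself when $\alpha<1/2$. To our knowledge, neither the boundary of learnability nor the optimal rates under \eqref{loss} have been determined for dependent samples.

We determine both. For a regularly varying marginal, the condition for learnability is
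\[
\beta(k)=o\Big(\sum_{j>k}p_{[j]}\Big),
\]
where $\beta(k)$ is the coefficient of absolute regularity and $p_{[1]}\ge p_{[2]}\ge\dots$ are the ordered masses. In words, the sequence must forget its past faster than the tail of its marginal decays. We prove that this condition is sufficient, and that any bound on $\beta$ which violates it defeats all estimators. For every polynomial mixing rate above the threshold we also find the minimax rate, with no logarithmic or slowly varying gap. No Markov property or uniform mixing is assumed.

The upper bounds rest on two facts. The first is a pathwise identity, which writes the error of a block estimator as a sum of centered terms plus a remainder of at most $1/n$. The second is an inequality that controls this sum by the \emph{realized} missing mass. As a result we never need $M_n$ to concentrate around its mean, which is the usual route in the independent case.

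Section \ref{sec:main} contains the results and Section \ref{sec:disc} discusses what remains open. The proofs are in Section \ref{sec:proofs}, and the general inequalities and the lower bound construction on which they rely are in Appendix \ref{app}. We use the following notation:
\begin{itemize}
\item types are points of $[0,1]$, and $\theta_j$ is identified with its index $j$;
\item for a vector $v$ indexed by types and a set $D$, $v(D)=\sum_{j\in D}v_j$, $|v|=\sum_j|v_j|$, and $v^D$ is the restriction of $v$ to $D$;
\item $F_P(x)=\sum_jp_j\one(p_j\le x)$ and $G_P(k)=\sum_{j>k}p_{[j]}$;
\item $c$ and $C$ are positive constants depending at most on the class of sequences under consideration, $C_\delta$ may also depend on $\delta$, and $u\asymp v$ means $cv\le u\le Cv$.
\end{itemize}

\section{Main results}\label{sec:main}

For $k\ge1$, let $\beta(k)$ be the total variation distance between the joint law of $(X_t)_{t\le0}$ and $(X_t)_{t\ge k}$ and the product of their laws. Set $\beta(0)=1$. A distribution $Q$ with masses $q_j$ belongs to $\mathcal P_{RV_\alpha}$, $\alpha\in(0,1)$, if $\#\{j:q_j\ge x\}\sim x^{-\alpha}\ell(1/x)$ as $x\downarrow0$ for a slowly varying $\ell$. It is a power law if $\ell$ is constant. By Karamata's theorem and its converse (Bingham et al.\ \cite{Bin87} and Gnedin et al.\ \cite{Gne07}), $Q\in\mathcal P_{RV_\alpha}$ if and only if $F_Q$ is regularly varying at zero with index $1-\alpha$. In that case $G_Q$ is regularly varying with index $-(1-\alpha)/\alpha$, and
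\begin{equation}\label{rv}
\mu_n:=F_Q(1/n)\sim\frac{\alpha}{1-\alpha}n^{\alpha-1}\ell(n),\qquad G_Q(k)\asymp kq_{[k]}\asymp F_Q(q_{[k]}),\qquad G_Q(n\mu_n)\asymp\mu_n .
\end{equation}
The number $\mu_n$ is the order of the missing mass under independent sampling from $Q$.

Our parameter spaces prescribe the order of the tail and a bound on the dependence. Let $Q\in\mathcal P_{RV_\alpha}$, let $\bar\beta$ be any nonnegative nonincreasing sequence, and let $A\ge1$. We denote by $\Sc(Q,\bar\beta,A)$ the set of laws of stationary sequences such that
\[
P\in\mathcal P_{RV_\alpha},\qquad A^{-1}F_Q\le F_P\le AF_Q,\qquad \beta(k)\le A\bar\beta(k)\quad\text{for all }k\ge1 .
\]
An estimator is a measurable function of $\mathbf X_n$. In the negative results it may also depend on $Q$ and $\bar\beta$. It is consistent at a given law if $L(\hat M_n,M_n)\to0$ in probability. The estimator $\hat M_n^\star$ in our first theorem is defined in \eqref{final} below and depends on the sample alone.

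\begin{theorem}\label{thm1}
Let $Q\in\mathcal P_{RV_\alpha}$ with $\alpha\in(0,1)$. The following are equivalent:
\begin{itemize}
\item[(i)] some estimator is consistent at every law in $\bigcup_{A\ge1}\Sc(Q,\bar\beta,A)$;
\item[(ii)] $\bar\beta(k)=o(G_Q(k))$ as $k\to\infty$;
\item[(iii)] for all $A\ge1$ and $x>0$, $\ \sup_{\Sc(Q,\bar\beta,A)}\Pp(L(\hat M_n^\star,M_n)>x)\to0$.
\end{itemize}
\end{theorem}

In particular, $\hat M^\star_n$ is consistent for every stationary sequence with $P\in\mathcal P_{RV_\alpha}$ and $\beta(k)=o(G_P(k))$. For a power law and $\bar\beta(k)=k^{-b}$, condition (ii) reads $\alpha(1+b)>1$. Thus for $\alpha<1/2$ summable mixing coefficients are not enough, although they give a central limit theorem for the frequency of every fixed event. For $\alpha>1/2$ the missing mass can be learned even under some nonsummable coefficients.

\subsection{A block estimator}

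Let $r=\lceil\log_2n\rceil$ and $g=\lceil n^{1/4}\rceil$. For an integer $B$ with $2r\le B\le g$, put $d=\lfloor n/B\rfloor-g$. For $a=1,\dots,B$, the $a$-th \emph{block} consists of the $d$ observations with indices $(a-1)(d+g)+1,\dots,(a-1)(d+g)+d$. Each block is thus followed by a gap of between $g$ and $2g$ unused observations. Let $N_{aj}$ be the number of occurrences of type $j$ in block $a$, and let $K_j$ be the number of blocks containing $j$. Define
\begin{equation}\label{block}
\hat M_{n,B}=\frac1{Bd}\sum_{j:\,1\le K_j\le r}(-1)^{K_j-1}\binom{B-1}{K_j-1}^{-1}\sum_{a=1}^BN_{aj}.
\end{equation}
The terms with $K_j=1$ form a leave-a-block-out version of the Good-Turing estimator, in the spirit of \cite{Pan24,Sko26}. The other terms remove its bias. For blocks of one observation, their weights are those of the minimal bias estimator of Lee and B\"ohme \cite{Lee24}.

We combine a coarse and a fine partition. With $B_1=2r$ and $B_2=2^{\lfloor(\log_2n)/5\rfloor}$, let
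\begin{equation}\label{final}
\hat M_n^\star=\operatorname{median}\big\{\hat M_{n,B_2},\ \hat M_{n,B_1}-n^{-0.46},\ \hat M_{n,B_1}+n^{-0.46}\big\}.
\end{equation}
For the finitely many $n$ at which this is undefined, set $\hat M^\star_n=0$. The coarse partition deals with very slow mixing and the fine one with very small missing masses. The following bound on the absolute error needs no assumption on the marginal.

\begin{proposition}\label{prop1}
Let $b>0$, and let $\Delta_n$ equal $n^{-b/(1+b)}$ if $b<1$, $\sqrt{(\log n)/n}$ if $b=1$, and $n^{-1/2}$ if $b>1$. For every $T_n\to\infty$,
\[
\Pp\big(|\hat M_n^\star-M_n|>T_n\Delta_n\big)\to0,
\]
uniformly over all stationary sequences with a discrete marginal and $\beta(k)\le Ak^{-b}$.
\end{proposition}

\subsection{Minimax rates under polynomial mixing}

Write $\Sc_b(Q,A)$ for the class with $\bar\beta(k)=k^{-b}$, and define
\[
\rho_n=\begin{cases}
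n^{-b/(1+b)}\,\mu_n^{-1},&b<1,\\[2pt]
\sqrt{(\log n)/n}\ \mu_n^{-1},&b=1,\\[2pt]
\big(n\mu_n^{1+1/b}\big)^{-1/2},&b>1.
\end{cases}
\]

\begin{theorem}\label{thm2}
Let $Q\in\mathcal P_{RV_\alpha}$ and $\alpha(1+b)>1$. For all $A\ge1$ and $T_n\to\infty$,
\[
\sup_{\Sc_b(Q,A)}\Pp\big(L(\hat M_n^\star,M_n)>T_n\rho_n\big)\to0 .
\]
\end{theorem}

The next theorem shows that this rate cannot be improved, either uniformly or law by law.

\begin{theorem}\label{thm3}
Let $Q\in\mathcal P_{RV_\alpha}$ and $\alpha(1+b)>1$. There are $c>0$ and $A\ge1$ such that
\[
\liminf_n\ \inf_{\hat M_n}\ \sup_{\Sc_b(Q,A)}\Pp\big(L(\hat M_n,M_n)>c\rho_n\big)\ge\frac14 .
\]
Moreover, for every sequence of estimators there is a single law in $\Sc_b(Q,A)$ under which $\limsup_n\Pp(L(\hat M_n,M_n)>c\rho_n)\ge1/4$.
\end{theorem}

Hence $\rho_n$ is the minimax rate in probability, and $\hat M_n^\star$ adapts to $\alpha$, $\ell$ and $b$ at no cost in the rate. For a power law and $b\ne1$,
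\[
\rho_n\asymp n^{-\frac{\alpha(1+b)-1}{\max(2b,\,1+b)}}.
\]
The exponent vanishes at the threshold of Theorem \ref{thm1}. It tends to the exponent $\alpha/2$ of Ayed et al.\ \cite{Aye18} as $b\to\infty$, but is smaller for every finite $b$. By contrast, Proposition \ref{prop1} recovers the independent rate for the absolute error as soon as $b>1$.

\section{Discussion}\label{sec:disc}

We have found the exact mixing condition under which a regularly varying missing mass can be learned, together with the optimal rates under polynomial mixing. The lower bound explains the form of the condition. A run of $k$ identical observations, arriving about once in every $n$ steps, carries mass $k/n$ and is missed altogether with probability bounded away from zero. It matters as soon as $k/n\asymp\mu_n$, that is $k/n\asymp G_Q(k)$. The mixing bound allows such runs when $\bar\beta(k)$ is at least of order $k/n$. The upper bound says that no other form of dependence produces a worse obstruction.

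Several questions are left open. Our bounds hold in probability, and we have not controlled the expectation of the unbounded loss \eqref{loss}. The hard sequences are not Markov chains on the set of types, so the lower bounds are not claimed for that subclass. The couplings require absolute regularity, and we do not know whether strong mixing has the same threshold. The case $\alpha=1$ is not covered. Finally, the numerical choices in \eqref{final} serve the asymptotic theory and have not been tuned for moderate $n$.

\section{Proofs}\label{sec:proofs}

Throughout, $n$ is large enough that $2r\le B\le g$ and $n/2\le Bd\le n$ for $B\in\{B_1,B_2\}$. All asymptotic statements are uniform over the class under consideration. Let $S_a$ be the set of types in block $a$, and let $K_j^{(a)}=\#\{a'\ne a:j\in S_{a'}\}$. Let $M^\circ\ge M_n$ be the mass of the types that occur in no block. Put
\[
f(k)=(-1)^k\binom{B-1}{k}^{-1}\ \ (0\le k<r),\qquad f(k)=0\ \ (k\ge r),
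\]
and split $f=f_0+f_1$ with $f_0(k)=\one(k=0)$. Then $|f|\le1$ and $|f_1|\le1/(B-1)$. For random vectors $V_1,\dots,V_B$ attached to the blocks and a function $\psi$, define
\begin{equation}\label{W}
W[V,\psi]=\sum_{a=1}^B\sum_j(V_{aj}-\E V_{aj})\,\psi\big(K_j^{(a)}\big).
\end{equation}
We write $Z_a[V]$ for the $a$-th term of $W[V,f_0]$. Whatever $V$ is, the numbers $K_j^{(a)}$ are computed from the original blocks, so $W$ is linear in $V$. We begin with three facts that need only stationarity.

\begin{lemma}\label{lem:basic}
\begin{itemize}
\item[(a)] $\big|\hat M_{n,B}-M^\circ-W[N,f]/(Bd)\big|\le1/n$.
\item[(b)] For a fixed set $D$, the mass of the types of $D$ that occur in $\mathbf X_n$ but in no block has expectation at most $2gP(D)/d$.
\item[(c)] In $\Sc(Q,\bar\beta,A)$, for each $\delta>0$ and all large $n$, $\Pp(M_n<\delta\mu_n)\le8A\delta$.
\end{itemize}
\end{lemma}

\begin{proof}
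(a) If $N_{aj}>0$ then $K_j^{(a)}=K_j-1$. Since $\E N_{aj}=dp_j$,
\[
Bd\,\hat M_{n,B}=\sum_{a,j}N_{aj}f(K_j^{(a)})=W[N,f]+d\sum_jp_j\sum_af(K_j^{(a)}).
\]
The inner sum equals $B$ if $K_j=0$. If $K_j=k\ge1$, it equals $kf(k-1)+(B-k)f(k)$. Because
\[
k\binom{B-1}{k-1}^{-1}=B\binom Bk^{-1}=(B-k)\binom{B-1}{k}^{-1}\qquad(1\le k<B),
\]
this vanishes unless $k=r$. For $k=r$ its modulus is $B/\binom Br\le B2^{-r}\le B/n$.

(b) By stationarity, the probability that $j$ first occurs at time $t\ge1$ is nonincreasing in $t$. Each gap has at most $2g$ sites and follows a block of $d$ sites. So the first occurrence of $j$ falls in a gap with probability at most $2g/d$.

(c) We may assume $\epsilon=4A\delta<1$. A type with $p_j\le\epsilon/n$ is observed with probability at most $\epsilon$. By Markov's inequality, $M_n\ge F_P(\epsilon/n)/2$ with probability at least $1-2\epsilon$. For large $n$, regular variation gives $F_P(\epsilon/n)/2\ge\epsilon\mu_n/(4A)=\delta\mu_n$.
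\end{proof}

We use the coupling lemma of Berbee \cite{Ber79} in its usual iterated form (see Viennet \cite{Vie97}). Given stretches of the sequence separated by at least $h$ sites, there are independent stretches with the same individual laws, defined on an enlarged space, each differing from the original with probability at most $\beta(h)$. In particular, the law of the $B$ blocks is within total variation distance $B\beta(g)$ of the law of $B$ independent blocks. We denote the latter by $\Pp_\otimes$, with expectation $\E_\otimes$.

For $B=B_2$, let $\pi_j=\Pp(j\in S_1)$ and call $\R=\{j:\pi_j\le16(\log n)/B\}$ the set of \emph{rare} types. The next lemma reduces the multiplicative loss to a bound on $W$ at each level of $M^\circ$.

\begin{lemma}\label{lem:red}
Consider a class $\Sc(Q,\bar\beta,A)$ with $B_2\bar\beta(g)\to0$, let $B=B_2$, and fix $\delta\in(0,1)$. Suppose that a number $w\ge1+ngP(\R)/d$ and an event $\mathcal E$ satisfy
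\begin{equation}\label{level}
\E_\otimes\big[\,|W[N^\R,f]|\,\one(\mathcal E,\,M^\circ\le m)\big]\le w\sqrt{m/\mu_n}\qquad\text{for all }m\ge\delta\mu_n .
\end{equation}
Then, uniformly in $x\in(0,1]$,
\[
\Pp\big(L(\hat M_{n,B_2},M_n)>x\big)\le8A\delta+\frac{Cw}{\delta x\,n\mu_n}+\Pp_\otimes(\mathcal E^c)+o(1).
\]
\end{lemma}

\begin{proof}
Write $W=W[N^\R,f]$. By Lemmas \ref{lem:basic}(c) and \ref{lem:rare}(a), outside an event of probability $8A\delta+o(1)$ we have $M_n\ge\delta\mu_n$ and $K_j>r$ for all $j\notin\R$. Then $W[N,f]=W$, and only rare types contribute to $M^\circ-M_n$. By Lemma \ref{lem:basic}(b), outside a further event of probability $4w/(\delta xn\mu_n)$ we have $M^\circ-M_n+1/n\le x\delta\mu_n/2$. In that case $M^\circ\le2M_n$, and Lemma \ref{lem:basic}(a) gives
\[
L(\hat M_{n,B_2},M_n)\le\frac x2+\frac{4|W|}{nM^\circ}.
\]
The event $\{|W|>xnM^\circ/8,\ M^\circ\ge\delta\mu_n\}$ depends only on the blocks, so it can be evaluated under $\Pp_\otimes$ at a cost of $o(1)$. Splitting the range of $M^\circ$ at the points $2^l\delta\mu_n$ and using \eqref{level}, we obtain
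\[
\E_\otimes\Big[\frac{|W|}{nM^\circ}\one(\mathcal E,\,M^\circ\ge\delta\mu_n)\Big]\le\frac{2w}{n\mu_n}\sum_{l\ge1}(2^l\delta)^{-1/2}\le\frac{5w}{\delta n\mu_n}.
\]
Markov's inequality completes the proof.
\end{proof}

Finally, put $e_i=|\hat M_{n,B_i}-M_n|$ and $e^\star=|\hat M_n^\star-M_n|$. The estimator \eqref{final} is the projection of $\hat M_{n,B_2}$ on an interval centered at $\hat M_{n,B_1}$. Therefore
\begin{equation}\label{median}
e^\star\le e_1+n^{-0.46},\qquad e^\star\le\max(e_1,e_2),\qquad e^\star\le e_2\ \text{ whenever }e_1\le n^{-0.46}.
\end{equation}

\subsection{Proof of Proposition \ref{prop1}}

Let $B\in\{B_1,B_2\}$ and let $h\ge1$ be an integer. Under $\Pp_\otimes$, attach independently to each block the vector $N_a^*$ of Lemma \ref{lem:couple}. Then $\E_\otimes|W[N,f]-W[N^*,f]|\le2n\beta(h)$. By Lemma \ref{lem:var}, and Lemma \ref{lem:couple}(c) with $y=1$,
\[
\E_\otimes W[N^*,f]^2\le Cn|\nu|\le Cn\sum_{k=0}^{h-1}\beta(k).
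\]
Since $2g/d+1/n\le Cn^{-1/2}$, parts (a) and (b) of Lemma \ref{lem:basic} give, for $i=1,2$ and $x>0$,
\begin{equation}\label{additive}
\Pp(e_i>x)\le B_i\beta(g)+\frac Cx\bigg[\Big(\frac1n\sum_{k=0}^{h-1}\beta(k)\Big)^{1/2}+\beta(h)\bigg].
\end{equation}
With $h=\lceil n^{1/(1+b)}\rceil$ the bracket is at most $C\Delta_n$. Moreover $B_1\beta(g)\to0$ for every $b>0$, and $B_2\beta(g)\to0$ for $b>4/5$. If $b\le0.85$ then $n^{-0.46}\le\Delta_n$, and we use the first inequality in \eqref{median}. If $b>0.85$ we use the second. \qed

\subsection{Proof of Theorem \ref{thm1}}

Clearly (iii) implies (i).

\medskip\noindent\emph{(i) implies (ii).} Suppose that $\bar\beta(k)\ge cG_Q(k)$ for infinitely many $k$. For each such $k$ take $n=\lceil k/G_Q(k)\rceil$, $\Lambda_n=n^{-1}\delta_k$ and $\phi_n=1$. By \eqref{rv}, $1/n\asymp q_{[k]}$ and $k/n\asymp G_Q(k)\asymp\mu_n$. For $k'<k$ we have $k/n\le G_Q(k)\le\bar\beta(k')/c$. So Proposition \ref{prop:lower} applies with $\gamma_n\asymp1$, and no estimator is consistent.

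\medskip\noindent\emph{(ii) implies (iii) when $\alpha>1/2$.} Put $k_n=n\mu_n=n^{\alpha+o(1)}$ and $h=\lceil k_n\rceil$. The index of $G_Q$ exceeds $-1$, so (ii), Karamata's theorem and \eqref{rv} give
\[
\sum_{k<h}\beta(k)=o(hG_Q(h))=o(n\mu_n^2),\qquad\beta(h)=o(\mu_n).
\]
By \eqref{additive}, $e_1/\mu_n\to0$ in probability. If $\alpha>0.54$, then $n^{-0.46}=o(\mu_n)$. If $\alpha\le0.54$, then $(1-\alpha)/\alpha>4/5$, so $B_2\beta(g)\to0$ and $e_2/\mu_n\to0$ in probability as well. In both cases (iii) follows from \eqref{median} and Lemma \ref{lem:basic}(c).

\medskip\noindent\emph{(ii) implies (iii) when $\alpha\le1/2$.} Now $\bar\beta(k)\le Ck^{-0.9}$. Hence $B_2\bar\beta(g)\to0$, and \eqref{additive} shows that $e_1\le n^{-0.46}$ with probability tending to one. By \eqref{median} it suffices to treat $\hat M_{n,B_2}$. We fix $\delta,\epsilon\in(0,1/2)$ and verify \eqref{level}, with $\mathcal E$ the whole space.

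\emph{Step 1: rare observations in a block.} Apply \eqref{raremass} with $b$ arbitrarily close to $(1-\alpha)/\alpha$. This gives $P(\R)\le n^{-(1-\alpha)/(1+\alpha)+o(1)}$. Since $d\le2n^{4/5}$ and
\[
\alpha+\frac{1-\alpha}{1+\alpha}\ge2\sqrt2-2>\frac45+\frac1{40},
\]
we obtain
\begin{equation}\label{few}
dP(\R)\le n^{-1/40}k_n .
\end{equation}
In particular $1+ngP(\R)/d=o(k_n)$, and
\begin{equation}\label{f1}
\E_\otimes|W[N^\R,f_1]|\le\frac{2BdP(\R)}{B-1}=o(k_n).
\end{equation}

Let $Y_a=N_a(\R)$ and $y_0=k_n/\log^3n$. We claim that
\begin{equation}\label{tail}
d^{-1}\E[Y_1\one(Y_1>y)]\le4\beta(\lfloor y/1000\rfloor)+n^{-4}\qquad(y\ge y_0).
\end{equation}
Apply Lemma \ref{lem:couple} with $h=\lfloor y/1000\rfloor$, and set $Y^*=N^*(\R)$. Then
\[
Y_1\one(Y_1>y)\le2|Y_1-Y^*|+d\,\one(Y^*>y/2).
\]
The first term has mean at most $4d\beta(h)$. By Chernoff's bound, a sum of independent $[0,h]$-valued variables with total mean $u$ exceeds $t\ge eu$ with probability at most $(eu/t)^{t/h}$. By \eqref{few}, $\E Y^*\le n^{-1/50}y$. As $Y^*$ is the sum of two such sums, $\Pp(Y^*>y/2)\le2(4en^{-1/50})^{250}\le n^{-4}$. This proves \eqref{tail}.

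\emph{Step 2: decomposition by the size of $Y_a$.} Let $y_i=2^iy_0$, and let $I$ satisfy $y_I\le\epsilon k_n<2y_I$. Write $N_a^\R=V_a^0+\dots+V_a^I+V_a^\infty$, where
\[
V_a^0=N_a^\R\one(Y_a\le y_0),\quad V_a^i=N_a^\R\one(y_{i-1}<Y_a\le y_i),\quad V_a^\infty=N_a^\R\one(Y_a>y_I).
\]
Define $\varpi^i$ by $\E V_a^i=d\varpi^i$, so that $\varpi^i_j\le p_j$. By \eqref{tail}, (ii) and \eqref{rv}, $|\varpi^\infty|=o(\mu_n)$ for fixed $\epsilon$. Therefore
\begin{equation}\label{top}
\E_\otimes|W[V^\infty,f_0]|\le2n|\varpi^\infty|=o(k_n).
\end{equation}
For $1\le i\le I$, \eqref{tail} and Potter's bound for $G_Q$ (\cite{Bin87}, Theorem 1.5.6) give
\[
|\varpi^i|\le C\mu_n(k_n/y_i)^{1/\alpha}.
\]

\emph{Step 3: localization.} For $0\le i\le I$, the Cauchy-Schwarz inequality gives $\Var\langle V_a^i,H\rangle\le y_id\sum_j\varpi_j^iH_j^2$. Also $|Z_a[V^i]|\le y_i$, because by \eqref{few} it is a difference of two numbers in $[0,y_i]$. Let $m\ge\delta\mu_n$, so that $y_i\le\sqrt{ny_im/\delta}$. Since $\varpi^i\le p$, Proposition \ref{prop:local} with $v=z=y_i$ yields
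\[
\E_\otimes\big[\,|W[V^i,f_0]|\,\one(M^\circ\le m)\big]\le C_\delta\,k_n\sqrt{\frac m{\mu_n}}\ \sqrt{\frac{y_i}{k_n}}\,\log\Big(e+\frac{|\varpi^i|}m\Big).
\]
For $i=0$ the product of the last two factors is at most $C_\delta/\sqrt{\log n}$. For $i\ge1$ the logarithm is at most $C_\delta\log(k_n/y_i)$, so these products sum to at most $C_\delta\sqrt\epsilon\log(1/\epsilon)$. Together with \eqref{f1} and \eqref{top}, this proves \eqref{level} with
\[
w=\big(C_\delta\sqrt\epsilon\log(1/\epsilon)+o(1)\big)\,n\mu_n .
\]
Apply Lemma \ref{lem:red}, and let $n\to\infty$, then $\epsilon\to0$, then $\delta\to0$. \qed

\subsection{Proof of Theorem \ref{thm2}}

For $b\le1$ the result follows from Proposition \ref{prop1} and Lemma \ref{lem:basic}(c). Let $b>1$. By \eqref{additive} and \eqref{median} it again suffices to treat $\hat M_{n,B_2}$. Put $s=1-\alpha<b/(1+b)$ and
\[
\sigma=n\mu_n\rho_n=\big(n\mu_n^{1-1/b}\big)^{1/2}.
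\]

\emph{Step 1: comparison of exponents.} For some $c>0$ and all large $n$,
\begin{equation}\label{slack}
\sigma\ge n^{1/(1+b)+c},\qquad dP(\R)^{1-1/b}\le n^{-c}\sigma^2,\qquad ngP(\R)/d\le\sigma .
\end{equation}
The first inequality holds because $1-s(1-1/b)>2/(1+b)$. For the second, \eqref{raremass} gives $P(\R)/\mu_n\le n^{s^2/(b+s)+o(1)}$, while $d/n\le2n^{-1/5}$ and
\[
\Big(1-\frac1b\Big)\frac{s^2}{b+s}\le\frac{b-1}{b(b+1)}<\frac15 .
\]
For the third, \eqref{raremass} gives $P(\R)\le n^{o(1)}\sqrt{\mu_n}$, while $g/d\le Cn^{-11/20}$ and $\sigma\ge\sqrt{n\mu_n}$.

\emph{Step 2: coupling.} Under $\Pp_\otimes$, attach to each block the vector $N_a^*$ of Lemma \ref{lem:couple} with $h=\lfloor\sigma/\log^4n\rfloor$. By \eqref{slack}, replacing $N$ by $N^*$ changes $W[N^\R,f]$ by at most $2n\beta(h)\le\sigma$ in mean absolute value. Lemma \ref{lem:couple}(c) with $y=P(D)^{-1/b}$ gives
\begin{equation}\label{nu}
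\nu(D)\le CP(D)^{1-1/b}\qquad\text{for every set }D.
\end{equation}
Hence $d\nu(\R)\le Cn^{-c}\sigma^2$. By Lemma \ref{lem:var}, $\E_\otimes W[(N^*)^\R,f_1]^2\le Cd\nu(\R)\le\sigma^2$. It remains to bound $W[(N^*)^\R,f_0]$.

\emph{Step 3: decomposition by variance.} Partition $\R$ into the sets
\[
\R_i=\{j\in\R:2^i\le\nu_j/p_j<2^{i+1}\},\qquad i\ge0 .
\]
At most $C\log n$ of them are nonempty, since $\nu_j\le5hp_j$. By \eqref{nu}, $2^iP(\R_i)\le CP(\R_i)^{1-1/b}$, so
\[
P(\R_i)\le C2^{-ib},\qquad\nu(\R_i)\le C2^{i(1-b)}.
\]
Let $V_a^i=(N_a^*)^{\R_i}$, $z=\sigma/\log^2n$ and $\mathcal E=\{\max_{a,i}|Z_a[V^i]|\le z\}$. Given the blocks other than $a$, the variable $Z_a[V^i]$ is the sum of two sums of independent centered variables bounded by $h$. Each of the two has variance at most $d\nu(\R)$. Bernstein's inequality gives
\[
\Pp_\otimes\big(|Z_a[V^i]|>z\big)\le4\exp\Big(-\frac{cz^2}{d\nu(\R)+hz}\Big)\le4e^{-c\log^2n}.
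\]
By a union bound, $\Pp_\otimes(\mathcal E^c)\to0$.

\emph{Step 4: localization.} Let $m\ge\delta\mu_n$. By Lemma \ref{lem:var},
\[
\sum_{i:\,2^i>m^{-1/b}}\E_\otimes|W[V^i,f_0]|\le C\sum_{i:\,2^i>m^{-1/b}}\sqrt{n2^{i(1-b)}}\le C\sqrt{nm^{1-1/b}}.
\]
For the other indices use Proposition \ref{prop:local} with $\varpi=p^{\R_i}$ and $v=2^{i+2}$. Their total contribution on $\mathcal E\cap\{M^\circ\le m\}$ has mean at most
\[
C\sum_{i:\,2^i\le m^{-1/b}}\big(\sqrt{n2^im}+z\big)\log\Big(e+\frac{2^{-ib}}m\Big)\le C\sqrt{nm^{1-1/b}}+C_\delta z\log^2n .
\]
Every bound in Steps 2 and 4 contributes at most $C_\delta\sigma\sqrt{m/\mu_n}$. So \eqref{level} holds with $w=C_\delta\sigma$, which is admissible by \eqref{slack}. Since $\rho_n\to0$, Lemma \ref{lem:red} applies with $x=T\rho_n$ for any fixed $T$, and gives
\[
\Pp\big(L(\hat M_{n,B_2},M_n)>T\rho_n\big)\le8A\delta+C_\delta/T+o(1).
\]
Let $n\to\infty$, then $T\to\infty$, then $\delta\to0$. \qed

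\subsection{Proof of Theorem \ref{thm3}}

We apply Proposition \ref{prop:lower} with $\bar\beta(k)=k^{-b}$, for all large $n$.

If $b<1$, take $t_n=n^{1/(1+b)}$, $\Lambda_n=n^{-1}\delta_{t_n}$ and $\phi_n=1$. Then $\int t\,d\Lambda_n=t_n^{-b}=n^{-b/(1+b)}\le\mu_n$. So \eqref{cond} holds and $\gamma_n=\rho_n$.

If $b>1$, take $t_n=\mu_n^{-1/b}$, $\Lambda_n=(\mu_n/t_n)\delta_{t_n}$ and $\phi_n=\rho_n$. Then $n|\Lambda_n|=\rho_n^{-2}\ge1$ and $\int t\,d\Lambda_n=\mu_n=t_n^{-b}$. Again \eqref{cond} holds and $\gamma_n=\rho_n$.

If $b=1$, then $\alpha>1/2$ and $\log(\sqrt n\mu_n)\asymp\log n$. Take $\Lambda_n(dt)=t^{-3}dt$ on $[1/\mu_n,\sqrt n]$ and $\phi_n(t)=t/\sqrt{n\log n}$. Then
\[
n|\Lambda_n|=\frac{n\mu_n^2-1}2\ge1,\qquad n\int\phi_n^2\,d\Lambda_n=\frac{\log(\sqrt n\mu_n)}{\log n}\le1,\qquad\int_{t>k}t\,d\Lambda_n\le\min\Big(\mu_n,\frac1k\Big).
\]
So \eqref{cond} holds, and $\gamma_n=\log(\sqrt n\mu_n)/(\mu_n\sqrt{n\log n})\asymp\rho_n$. \qed

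\section{Appendix}\label{app}

The first lemma combines Berbee's coupling with a weighted covariance bound of the kind used by Viennet \cite{Vie97}.

\begin{lemma}\label{lem:couple}
For every integer $h\ge1$ there are numbers $\nu_j\in[p_j,5hp_j]$ and a random vector $N^*=N'+N''$, coupled with the first block, such that:
\begin{itemize}
\item[(a)] $\E N^*=dp$ and $\E|N_1-N^*|\le2d\beta(h)$;
\item[(b)] each of $N'$ and $N''$ is a sum of independent nonnegative vectors of total mass at most $h$, and $\Var\langle N',H\rangle+\Var\langle N'',H\rangle\le d\sum_j\nu_jH_j^2$ for every bounded $H$;
\item[(c)] $\nu(D)\le5yP(D)+4\sum_{y<k<h}\beta(k)$ for every set $D$ and every real $y\ge1$.
\end{itemize}
In particular, $\Var\langle N^*,H\rangle\le2d\sum_j\nu_jH_j^2$.
\end{lemma}

\begin{proof}
Cut the block into consecutive pieces of length $h$, the last possibly shorter. Apply Berbee's lemma separately to the odd and to the even pieces. Let $N'$ and $N''$ be the count vectors of the two coupled families. This gives (a) and the first part of (b).

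Put $\Gamma_k(i,j)=\Pp(X_0=i,X_k=j)-p_ip_j$ and $c_{kj}=\frac12\sum_i(|\Gamma_k(i,j)|+|\Gamma_k(j,i)|)$. Then $c_{kj}\le2p_j$ and $\sum_jc_{kj}\le2\beta(k)$. From $|H_iH_j|\le(H_i^2+H_j^2)/2$ we get $\operatorname{Cov}(H_{X_0},H_{X_k})\le\sum_jc_{kj}H_j^2$. Set $\nu_j=p_j+2\sum_{k=1}^{h-1}c_{kj}$. The sum of $H$ over a piece of length $l\le h$ then has variance at most $l\sum_j\nu_jH_j^2$, which proves (b). For (c), use $c_{kj}\le2p_j$ when $k\le y$ and $\sum_jc_{kj}\le2\beta(k)$ when $k>y$.
\end{proof}

\begin{lemma}\label{lem:rare}
Let $B=B_2$.
\begin{itemize}
\item[(a)] $\Pp_\otimes(K_j>r\text{ for all }j\notin\R)\ge1-1/n$.
\item[(b)] $P(\R)\le F_P(128h(\log n)/n)+4\beta(h)$ for every integer $h\ge1$.
\end{itemize}
Consequently, if $F_P\le AF_Q$, $\beta(k)\le Ck^{-b}$ and $s=1-\alpha$, then
\begin{equation}\label{raremass}
P(\R)\le n^{-bs/(b+s)+o(1)}.
\end{equation}
\end{lemma}

\begin{proof}
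(a) A type outside $\R$ has $p_j\ge\pi_j/d\ge1/n$, so there are at most $n$ of them. For each, $r\le B\pi_j/2$, and Chernoff's bound gives $\Pp_\otimes(K_j\le r)\le e^{-B\pi_j/8}\le n^{-2}$.

(b) Let $E_{j,t}$ be the event that $X_t=j$ and $X_u\ne j$ for all $t-d<u\le t-h$. If $E_{j,t}$ occurs with $1\le t\le d$, then $t$ comes less than $h$ steps after the first occurrence of $j$ in the first block. Hence $\sum_{t=1}^d\one(E_{j,t})\le h\one(j\in S_1)$, and $\Pp(E_{j,0})\le h\pi_j/d$.

Let $D=\{j\in\R:p_j>128h(\log n)/n\}$. For $j\in D$, the last bound and $Bd\ge n/2$ give $\Pp(E_{j,0})\le p_j/4$. If $X_0$ were independent of $(X_u)_{u\le-h}$, the same event would have probability at least $p_j(1-\pi_j)\ge p_j/2$. The events $E_{j,0}$ are disjoint. Applying the definition of $\beta(h)$ to their union over $D$ gives $P(D)/2-P(D)/4\le\beta(h)$, which proves (b). For \eqref{raremass}, take $h=\lceil n^{s/(b+s)}\rceil$.
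\end{proof}

In the next two results, $(S_a,V_a)$, $a=1,\dots,B$, are any independent and identically distributed pairs. Here $S_a$ is a set of types and $V_a$ is a nonnegative vector of bounded total mass. The deletion of pairs in the following proof is a classical device for leave-one-out estimates (Rogers and Wagner \cite{Rog78}), also used in \cite{Sko26}.

\begin{lemma}\label{lem:var}
Suppose that $\Var\langle V_1,H\rangle\le\sum_j\lambda_jH_j^2$ for every bounded $H$. Then $\E W[V,\psi]^2\le\kappa(\psi)B|\lambda|$, where
\[
\kappa(\psi)=\max_{0\le k<B}\big\{\psi(k)^2+k(\psi(k)-\psi(k-1))^2\big\}.
\]
In particular $\kappa(f_0)=1$, $\kappa(f)\le5$ and $\kappa(f_1)\le5/(B-1)$.
\end{lemma}

\begin{proof}
Let $Z_a$ be the $a$-th term of \eqref{W}, and let $Z_a^{a'}$ be the same term computed after deleting $S_{a'}$. Both are centered given all pairs other than the $a$-th, and $Z_a^{a'}$ does not depend on the pair $a'$. So for $a\ne a'$,
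\[
\E Z_aZ_{a'}=\E(Z_a-Z_a^{a'})(Z_{a'}-Z_{a'}^a)\le\tfrac12\E(Z_a-Z_a^{a'})^2+\tfrac12\E(Z_{a'}-Z_{a'}^a)^2 .
\]
Condition on the pairs other than the $a$-th and apply the variance assumption. Exactly $K_j^{(a)}$ of the deletions lower $K_j^{(a)}$, each by one. Hence
\[
\E Z_a^2+\sum_{a'\ne a}\E(Z_a-Z_a^{a'})^2\le\kappa(\psi)|\lambda|,
\]
and we sum over $a$. The bounds on $\kappa$ follow from $|f_1|\le1/(B-1)$.
\end{proof}

Lemma \ref{lem:var} involves the total mass of the types under consideration. The next inequality replaces it by the mass that actually remains unseen, at a cost that is logarithmic in the ratio of the two.

\begin{proposition}\label{prop:local}
Let $B\ge4$ be a power of two. Suppose that $\E V_1=d\varpi$ and $\Var\langle V_1,H\rangle\le dv\sum_j\varpi_jH_j^2$ for every bounded $H$. Let $U$ be the set of types belonging to no $S_a$. Then for all $m,z>0$, with $\tau=\log(e+|\varpi|/m)$ and a universal constant $C$,
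\[
\E\Big[\,|W[V,f_0]|\,\one\big(\varpi(U)\le m,\ \max_a|Z_a[V]|\le z\big)\Big]\le C\tau\big(\sqrt{Bdvm}+z\big).
\]
\end{proposition}

\begin{proof}
Let $\zeta$ be uniform on $[m,2m]$ and independent of the pairs. Let $m_t$ be the $\varpi$-mass of the types outside $S_1\cup\dots\cup S_t$. We first show that
\begin{equation}\label{cross}
\Pp(m_t>\zeta\ge m_{t+l})\le32\tau l/B\qquad\text{for }B/2\le t<t+l\le B .
\end{equation}
Given the pairs, this probability is at most
\[
\min\Big(1,\frac{m_t-m_{t+l}}m\Big)\one(m_t>m,\ m_{t+l}\le2m)\le4\,\frac{m_t-m_{t+l}}{m_t}\,\one(m_t>m),
\]
as one sees by separating the cases $m_t\le4m$ and $m_t>4m$. Let $\pi_j=\Pp(j\in S_1)$. Given the first $t$ pairs, $m_t-m_{t+l}$ has mean at most $l\sum\varpi_j\pi_j$, the sum being over the types not yet seen. Those with $\pi_j\le4\tau/B$ contribute at most $4\tau lm_t/B$. A type is unseen with probability $(1-\pi_j)^t\le e^{-B\pi_j/2}$. Therefore
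\[
\E\Big[\frac{m_t-m_{t+l}}{m_t}\one(m_t>m)\Big]\le\frac{4\tau l}B+\frac lm\sum_{j:\,\pi_j>4\tau/B}\varpi_j\pi_je^{-B\pi_j/2}\le\frac{4\tau l}B+\frac{4l}B\cdot\frac{|\varpi|e^{-\tau}}m\le\frac{8\tau l}B,
\]
where we used $\pi e^{-B\pi/4}\le4/B$. This proves \eqref{cross}.

For a dyadic interval $J\subset\{1,\dots,B\}$ with $|J|\le B/2$, let $U_J$ be the set of types outside $\bigcup_{a\notin J}S_a$. Call $J$ \emph{light} if $\varpi(U_J)\le\zeta$. Subintervals of a light interval are light. Call a light interval \emph{maximal} if it has length $B/2$ or its dyadic parent is not light. Each index $a$ either lies in exactly one maximal interval, or $\{a\}$ is not light. On the event in the statement we thus have
\begin{equation}\label{tree}
|W[V,f_0]|\le\sum_{J\text{ maximal}}\Big|\sum_{a\in J}Z_a[V]\Big|+z\,\#\{a:\varpi(U_{\{a\}})>\zeta\ge\varpi(U)\}.
\end{equation}
By exchangeability and \eqref{cross} with $t=B-1$ and $l=1$, the last term has mean at most $32\tau z$.

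The event that $J$ is maximal depends only on $\zeta$ and on the pairs outside $J$. Given these, $\sum_{a\in J}Z_a[V]$ is a sum of the form \eqref{W}, built from $|J|$ pairs and the types in $U_J$. On that event, Lemma \ref{lem:var} bounds its conditional second moment by $|J|dv\varpi(U_J)\le2|J|dvm$. By \eqref{cross} with $t=B-2l$, the expected number of maximal intervals of length $l\le B/4$ is at most $32\tau$. There are at most two of length $B/2$. So the first term of \eqref{tree} has mean at most
\[
\sum_{l\in\{1,2,4,\dots,B/2\}}32\tau\sqrt{2ldvm}\le C\tau\sqrt{Bdvm}.\qedhere
\]
\end{proof}

The last result supplies all the lower bounds. Repeated observations were used for lower bounds on the absolute error by Chandra et al.\ \cite{Cha22}. The passage to a single law, by averaging over a prior and applying Fatou's lemma, follows Ayed et al.\ \cite{Aye18}.

\begin{proposition}\label{prop:lower}
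Let $Q\in\mathcal P_{RV_\alpha}$ and let $\mathcal N$ be an infinite set of positive integers. For $n\in\mathcal N$, let $\Lambda_n$ be a finite measure on $[t_n,n]$ with total mass $|\Lambda_n|$, where $t_n\to\infty$, and let $\phi_n$ be a measurable function with values in $[0,1]$. Suppose that for a constant $C_0$ and all $k\ge1$,
\begin{equation}\label{cond}
n|\Lambda_n|\ge1,\quad n\int\phi_n^2\,d\Lambda_n\le1,\quad\int t\,d\Lambda_n\le C_0\mu_n,\quad\int_{t>k}t\,d\Lambda_n\le C_0\bar\beta(k).
\end{equation}
Put $\gamma_n=\mu_n^{-1}\int t\phi_n(t)\,\Lambda_n(dt)$ and assume $\gamma_n>0$. Then there are $c>0$ and $A\ge1$ such that, for every sequence of estimators:
\begin{itemize}
\item[(a)] for all $n\in\mathcal N$ beyond a threshold not depending on the estimators, some law in $\Sc(Q,\bar\beta,A)$ has $\Pp(L(\hat M_n,M_n)>c\gamma_n)\ge1/4$;
\item[(b)] some law in $\Sc(Q,\bar\beta,A)$ has $\limsup_{n\in\mathcal N}\Pp(L(\hat M_n,M_n)>c\gamma_n)\ge1/4$.
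\end{itemize}
\end{proposition}

\begin{proof}
\emph{Construction.} Take a finite or infinite sequence $n_1<n_2<\dots$ in $\mathcal N$, with $n_1$ large and each later term large given the previous ones. Put $\lambda_i=\int t\,d\Lambda_{n_i}$. We require in particular that $\lambda_1\le1/200$, $\lambda_{i+1}\le\lambda_i/2$, $t_{n_1}\ge164$ and $t_{n_{i+1}}>n_i$. Let $D_i$ be disjoint sets of $\lceil40n_i|\Lambda_{n_i}|\rceil$ points that are not atoms of $Q$, and let $Q_i$ be the uniform law on $D_i$.

Fix bits $\omega_i\in\{0,1\}$. Independently for each level $i$, take a Poisson process of triples $(u,t,\theta)$, $u\in\mathbb R$, with intensity
\[
du\ \big(1+\omega_i\phi_{n_i}(t)/4\big)\Lambda_{n_i}(dt)\ Q_i(d\theta).
\]
A triple is a \emph{run} with label $\theta$, covering the integers in $[u,u+t)$. Almost surely each site is covered by finitely many runs. A covered site receives the label of the most recently started run of the highest level covering it. Uncovered sites receive independent draws from $Q$.

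The resulting sequence is stationary. A site is covered at level $i$ with probability
\[
v_i=1-\exp(-\lambda_i-\omega_i\gamma_{n_i}\mu_{n_i}/4)\in[\lambda_i/2,2\lambda_i].
\]
With $c_i=\prod_{i'>i}(1-v_{i'})\ge1/2$, the marginal is
\[
P=(1-\eta)Q+\sum_ic_iv_iQ_i,\qquad\eta=\sum_ic_iv_i\le1/50 .
\]

\emph{Membership in the class.} The atoms in $D_i$ have mass at least $\lambda_i/(164n_i|\Lambda_{n_i}|)\ge t_{n_i}/(164n_i)$. If $i$ is the first level whose atoms have mass at most $x$, then
\[
0\le F_P(x)-(1-\eta)F_Q\Big(\frac x{1-\eta}\Big)\le4\lambda_i\le4C_0F_Q\Big(\frac{164x}{t_{n_i}}\Big).
\]
If there is no such level the difference is zero. It is therefore at most $4C_0F_Q(x)$, and it is $o(F_Q(x))$ as $x\downarrow0$. Hence $P\in\mathcal P_{RV_\alpha}$ and $F_P\asymp F_Q$, with constants depending only on $Q$ and $C_0$.

Now replace the runs starting at or before time $0$ by an independent copy. The observations at times $\ge k$ become independent of those at times $\le0$, and they are unchanged unless an old or a new such run reaches $k$. So
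\begin{equation}\label{betabound}
\beta(k)\le3\sum_i\int_{t>k}t\,d\Lambda_{n_i}.
\end{equation}
Let $i$ be the first level with $n_i>k$, if there is one. Earlier levels contribute nothing to the sum, and level $i$ contributes at most $C_0\bar\beta(k)$. Later levels contribute at most $2\lambda_{i+1}\le2C_0\bar\beta(k)$, because $t_{n_{i+1}}>k$. Thus $\beta(k)\le9C_0\bar\beta(k)$, and all these laws lie in one class $\Sc(Q,\bar\beta,A)$.

\emph{Changing one bit.} Fix a level $i$ and all bits except $\omega_i$, and put $n=n_i$. Let $\Pp_0$ and $\Pp_1$ be the two laws of $\mathbf X_n$. Runs of level $i$ that meet the sample start in an interval of length $2n$. The squared total variation distance between two Poisson processes is at most the squared $L^2$ distance between the square roots of their intensities. Hence
\[
\|\Pp_0-\Pp_1\|_{TV}^2\le2n\int(\phi_n/8)^2\,d\Lambda_n\le1/32 .
\]

Let $U$ be the set of points not observed in $\mathbf X_n$. Let $P_<$ be the marginal obtained by keeping only the levels below $i$. Then
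\begin{equation}\label{affine}
M_n=\sum_{i'>i}c_{i'}v_{i'}Q_{i'}(U)+c_i\big[v_iQ_i(U)+(1-v_i)P_<(U)\big],
\end{equation}
and for a given sample only $v_i$ depends on $\omega_i$. For a constant $C_1$ depending on $Q$, the event
\[
E=\{Q_i(U)\ge1/2,\ P_<(U)\le C_1\mu_n\}
\]
has $\Pp_0(E)\ge3/4$. This follows from three observations.
\begin{itemize}
\item The expected number of runs of level $i$ meeting the sample is at most $2n|\Lambda_n|\le|D_i|/20$. So $Q_i(U)\ge1/2$ except with probability $1/10$.
\item At least $n/2$ sites are uncovered, except with probability $2\eta\le1/25$. Given such a configuration of runs, $Q(U)$ has mean at most $\sum_jq_je^{-nq_j/2}\le C\mu_n$, by regular variation. So $Q(U)\le C_1\mu_n$ except with a further probability $1/20$.
\item The finitely many atoms of the levels $i'<i$ have masses at least $\lambda_{i'}/(4|D_{i'}|)$. By \eqref{betabound}, their empirical frequencies have variance at most $\frac2n\sum_{k<n}\beta(k)\le2n_{i-1}/n+12\lambda_i$. If $n_i$ is large given the previous terms, Chebyshev's inequality shows that all of them are observed except with probability $1/20$. In that case $P_<(U)\le Q(U)$.
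\end{itemize}

The two values of $v_i$ differ by at least $\gamma_n\mu_n/8$, and we may assume $C_1\mu_n\le1/4$. On $E$, the two values of \eqref{affine} therefore differ by at least $\gamma_n\mu_n/64$, and both are at most $(4C_0+C_1)\mu_n$. Take $c<1/(128(4C_0+C_1))$. Then no number has loss at most $c\gamma_n$ against both values, and
\[
\Pp_0\big(L(\hat M_n,M_n)>c\gamma_n\big)+\Pp_1\big(L(\hat M_n,M_n)>c\gamma_n\big)\ge\Pp_0(E)-\|\Pp_0-\Pp_1\|_{TV}\ge\frac12 .
\]

A single level gives (a). For (b), take infinitely many levels and independent fair bits. For every $i$, the probability of a loss above $c\gamma_{n_i}$ at time $n_i$ has average at least $1/4$ over the bits. By the reverse Fatou lemma, its upper limit in $i$ is at least $1/4$ for some choice of the bits.
\end{proof}

\end{document}
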